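\documentclass[12pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}

\title{Almost perfect $1$-factorisations of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $1$-factors of a graph form a perfect pair if their union is a Hamiltonian cycle. A $1$-factorisation is perfect if all of its pairs of $1$-factors are perfect. The bipartite form of Kotzig's conjecture asserts that $K_{n,n}$ has a perfect $1$-factorisation whenever $n$ is odd. For every odd $n$ we construct a $1$-factorisation of $K_{n,n}$ in which all but $O(n\log n)$ of the $\binom n2$ pairs are perfect. Apart from five of them, each of its $1$-factors forms a Hamiltonian cycle with all but $n^{o(1)}$ of the others. Earlier constructions rely on a prime close to $n$, and give the bound $O(n^{1.525})$ for the number of imperfect pairs. Our construction is explicit and makes no use of primes.
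\end{abstract}

\section{Introduction}\label{s:intro}

An $m\times n$ \emph{Latin rectangle} is a matrix on $n$ symbols in which no row or column repeats a symbol. It is a \emph{Latin square} if $m=n$. If $X$ and $Y$ are two of its rows, then the \emph{row permutation} $\rho(X,Y)$ sends each symbol of $X$ to the symbol of $Y$ in the same column. We call the pair of rows \emph{perfect} if $\rho(X,Y)$ is a single cycle, and \emph{imperfect} otherwise. A Latin square with no imperfect pair is \emph{row-Hamiltonian}.

A \emph{$1$-factor} of a graph is a perfect matching, and a \emph{$1$-factorisation} is a decomposition of the graph into $1$-factors. A pair of $1$-factors is \emph{perfect} if its union is a Hamiltonian cycle, and a $1$-factorisation is \emph{perfect} if all of its pairs are. The rows of a Latin square of order $n$ describe a $1$-factorisation of $K_{n,n}$, and the two notions of a perfect pair agree.

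Kotzig~\cite{Kotzig} conjectured that every complete graph of even order has a perfect $1$-factorisation. By a construction of Laufer~\cite{Laufer}, this would imply that $K_{n,n}$ has a perfect $1$-factorisation for every odd $n$. The latter statement is a well known conjecture in its own right. It is equivalent to the existence, for each odd order, of a Latin square with no proper Latin subrectangles~\cite{Wanless}. It has been verified when $n\in\{p,2p-1,p^2\}$ for an odd prime $p$~\cite{BMW,Laufer}, and for some sporadic orders. See~\cite{Rosa} for a survey. Finite fields are a natural place to look for further examples. However, Allsop~\cite{Allsop} proved that a quadratic Latin square of order $p^d$ is never row-Hamiltonian once $d$ is large in terms of $p$.

Progress for general $n$ can be measured by $\mu(n)$, the least number of imperfect pairs in a $1$-factorisation of $K_{n,n}$. The conjecture says that $\mu(n)=0$ for odd $n$. Counting perfect pairs goes back to Wagner~\cite{Wagner}, who considered complete graphs. Astromujoff and Matamala~\cite{AM1} found a $1$-factorisation of $K_{n,n}$ with at least $n^2/4$ perfect pairs for every $n\geq2$. This is best possible for even $n$, since an $n$-cycle is then an odd permutation.

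Recently, Cheng and Sgueglia~\cite{CS} proved that Kotzig's conjecture holds asymptotically. If $n$ is odd and $p$ is an odd prime with $n/2<p\leq n$, then they construct $p$ $1$-factors of $K_{n+1}$, any two of which form a perfect pair. Laufer's construction transfers these to $K_{n,n}$, where they extend to a $1$-factorisation. Hence $\mu(n)\leq n(n-p)$, and the theorem of Baker, Harman and Pintz~\cite{BHP} on gaps between primes yields $\mu(n)=O(n^{1.525})$. Our main result brings this down to within a logarithm of a linear bound. All logarithms in this paper are natural.

\begin{thm}\label{t:main}
For every odd positive integer $n$ there is a $1$-factorisation of $K_{n,n}$ with at most $\frac32 n\log n+6n$ imperfect pairs.
\end{thm}

Gaps between primes exceed any fixed multiple of $\log n$ infinitely often~\cite{West}. So no advance in the study of primes could give Theorem~\ref{t:main} by way of the inequality $\mu(n)\leq n(n-p)$.

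We will deduce Theorem~\ref{t:main} from a more precise result, which controls each row separately and shows that the imperfect pairs have very few cycles. Let $d(m)$ denote the number of positive divisors of $m$, and put $D(n)=\max\{d(m):1\leq m\leq n/2\}$.

\begin{thm}\label{t:rect}
Let $n\geq9$ be odd. There is an $(n-5)\times n$ Latin rectangle with the following properties.
\begin{enumerate}[(i)]
\item The row permutation between any two distinct rows has either one cycle or three cycles.
\item Each row belongs to at most $6D(n)$ imperfect pairs.
\item There are at most $\frac32n\log n+n$ imperfect pairs altogether.
\end{enumerate}
\end{thm}

Since $D(n)=n^{o(1)}$ by~\cite[Theorem 315]{HW}, we also obtain the following.

\begin{cor}\label{c:each}
For odd $n$ there is a $1$-factorisation of $K_{n,n}$ in which every $1$-factor, with at most five exceptions, forms a Hamiltonian cycle with all but $n^{o(1)}$ of the other $1$-factors.
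\end{cor}

The idea behind the construction is simple. In the Cayley table of $\Z_n$, two rows at distance $\delta$ have $\gcd(\delta,n)$ cycles, which is why primes are usually needed. We split the columns into blocks of sizes $a$ and $b$, and move the symbols through the two blocks in opposite directions. Two rows at distance $\delta\leq\min\{a,b\}$ then have $\gcd(\delta,b-a)$ cycles. When $n=a+b$ is odd we can arrange that $b-a=-1$. This supplies about half of the rows that we need. The resulting sequence of rows does not have period $n$, so the other half must be modified in order to close it up.

The paper is organised as follows. In \S\ref{s:back} we collect some standard facts. In \S\ref{s:blocks} we study rows built from two opposing blocks. The rectangle of Theorem~\ref{t:rect} is defined in \S\ref{s:rect}. We determine its row cycles and prove our main results in \S\ref{s:cycles}. In \S\ref{s:conc} we discuss what remains open.

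\section{Background}\label{s:back}

It will be convenient to regard a \emph{row} as any bijection from a set of columns to a set of symbols, whether or not it belongs to a Latin rectangle. Then $\rho(X,Y)=YX^{-1}$. We compose permutations from right to left, so that $\rho(X,Z)=\rho(Y,Z)\rho(X,Y)$.

A row gives a $1$-factor of the complete bipartite graph between the columns and the symbols, by joining each column to the symbol that it contains. The rows of a Latin rectangle give disjoint $1$-factors, and those of a Latin square give a $1$-factorisation. For distinct rows $X$ and $Y$ of a Latin rectangle, the cycles of $\rho(X,Y)$ correspond to the cycles in the union of the two $1$-factors. We will use the following classical theorem of Hall~\cite{Hall}.

\begin{thm}\label{t:hall}
Every $m\times n$ Latin rectangle can be extended to a Latin square of order $n$ by adding $n-m$ rows.
\end{thm}

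Let $\tau$ be a permutation of a finite set which consists of a single cycle, and let $U$ be a non-empty subset. Let $\tau_U$ be the cycle on $U$ obtained from $\tau$ by erasing the elements outside $U$.

\begin{lem}\label{l:return}
Let $\tau$ and $U$ be as above, and let $\theta$ be a permutation fixing every element outside $U$. Then $\theta\tau$ and $\tau\theta$ have the same number of cycles as each of the permutations $\theta\tau_U$ and $\tau_U\theta$ of $U$.
\end{lem}
\begin{proof}
An orbit of $\theta\tau$ follows $\tau$ until it next reaches $U$, at which point $\theta$ is applied. So every cycle of $\theta\tau$ meets $U$, and erasing the elements outside $U$ from these cycles gives the cycles of $\theta\tau_U$. Finally, $\tau\theta$ is conjugate to $\theta\tau$, and $\tau_U\theta$ is conjugate to $\theta\tau_U$.
\end{proof}

\section{Rows with two opposing blocks}\label{s:blocks}

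Throughout this section $a$ and $b$ are positive integers. Our $a+b$ columns are called $P_x$ for $x\in\Z_a$, and $Q_g$ for $a<g\leq a+b$. Subscripts of $P$ will always be read modulo $a$.

\begin{defin}\label{d:row}
Let $W=(w_1,\ldots,w_{a+b})$ be a sequence of distinct symbols and let $c$ be an integer. The row $R(W,c)$ has $w_g$ in column $P_{c+g}$ for $1\leq g\leq a$, and has $w_g$ in column $Q_g$ for $a<g\leq a+b$.
\end{defin}

We write $W^\delta=(w_{\delta+1},\ldots,w_{a+b},w_1,\ldots,w_\delta)$. The next lemma is the source of all of our perfect pairs.

\begin{lem}\label{l:laps}
Let $1\leq\delta\leq\min\{a,b\}$ and let $\tau=\rho\big(R(W^\delta,c+2\delta),R(W,c)\big)$. For $1\leq i\leq\delta$, the successive images of $w_{a+i}$ under $\tau$ are as follows, where all congruences are modulo $\delta$:
\begin{enumerate}[(i)]
\item all $w_k$ with $\delta<k\leq a$ and $k\equiv i$, in increasing order of $k$;
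\item the symbol $w_k$ with $1\leq k\leq\delta$ and $k\equiv i-a$;
\item all $w_k$ with $a+\delta<k\leq a+b$ and $k\equiv i+b$, in decreasing order of $k$;
\item the symbol $w_{a+i'}$ with $1\leq i'\leq\delta$ and $i'\equiv i+b-a$.
\end{enumerate}
The lists in (i) and (iii) may be empty. The permutation $\tau$ has exactly $\gcd(\delta,b-a)$ cycles.
\end{lem}
\begin{proof}
In the row $R(W^\delta,c+2\delta)$, the symbol $w_k$ lies in column $Q_{k+a+b-\delta}$ if $k\leq\delta$, in column $P_{c+k+\delta}$ if $\delta<k\leq a+\delta$, and in column $Q_{k-\delta}$ if $k>a+\delta$. Hence $\tau(w_k)=w_{k'}$, where
\begin{equation}\label{e:tau}
k'=\begin{cases}
k+a+b-\delta&\text{if }k\leq\delta,\\
\text{the residue of $k+\delta$ modulo $a$ in }\{1,\ldots,a\}&\text{if }\delta<k\leq a+\delta,\\
k-\delta&\text{if }k>a+\delta.
\end{cases}
\end{equation}
Starting from $w_{a+i}$, the indices are therefore $i+\delta,i+2\delta,\ldots$ for as long as these numbers are at most $a$. The first number to exceed $a$ is at most $a+\delta$, and it is reduced by $a$. This gives (i) and (ii). The next step adds $a+b-\delta$ to the index, and later steps subtract $\delta$ until the index lies in $\{a+1,\ldots,a+\delta\}$. These indices are congruent to $(i-a)+(a+b)=i+b$ modulo $\delta$, which gives (iii) and (iv).

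Define \emph{lap $i$} to consist of $w_{a+i}$ followed by the symbols in (i), (ii) and (iii). Every symbol lies in exactly one lap, and lap $i$ is followed by lap $i+b-a$, read modulo $\delta$. The number of cycles is thus $\gcd(\delta,b-a)$.
\end{proof}

We will continue to use the word lap in this sense.

\section{The Latin rectangle}\label{s:rect}

For the rest of the paper let $n=2a-1$, where $a\geq5$. Our symbols are the elements of $\Z_n$, which we write as integers. Our columns are those of \S\ref{s:blocks} with $b=a-1$. For every integer $t$, define the \emph{standard row}
\[
S_t=R\big((t+1,t+2,\ldots,t+n),\,2t\big).
\]
So for $1\leq g\leq n$, the symbol $t+g$ lies in column $P_{2t+g}$ if $g\leq a$, and in column $Q_g$ otherwise.

\begin{cor}\label{c:standard}
Let $r$ and $s$ be integers with $1\leq s-r\leq a-1$. Then $\tau=\rho(S_s,S_r)$ is a single cycle. For $A=\{r+1,\ldots,s\}$ and $B=\{r+a+1,\ldots,s+a\}$ we have
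\[
\tau_A=(s,s-1,\ldots,r+1)\quad\text{and}\quad\tau_B=(s+a,s+a-1,\ldots,r+a+1).
\]
\end{cor}
\begin{proof}
Apply Lemma~\ref{l:laps} with $w_k=r+k$, $c=2r$ and $\delta=s-r$. As $b-a=-1$, lap $i$ is followed by lap $i-1$. The symbols of $B$ begin the laps, and the symbols of $A$ are those in part (ii) of the lemma.
\end{proof}

The rows $S_t$ and $S_{t+n}$ agree in the $Q$-columns. They differ in the $P$-columns, because $2n\equiv-2\bmod a$. Put $\ell=t+a$ and read the $P$-columns in the order $P_{2t-1},P_{2t},\ldots,P_{2t+a-2}$. We find the sequence
\begin{align}
&\ell-1,\ \ell,\ t+1,\ t+2,\ \ldots,\ \ell-2&&\text{in the row }S_t,\label{e:S}\\
&t+1,\ t+2,\ \ldots,\ \ell&&\text{in the row }S_{t+n}.\label{e:Sn}
\end{align}
We now define a compromise between these two rows.

\begin{defin}\label{d:T}
Let $3-a\leq t\leq-2$ and put $\ell=t+a$, so that $\ell\geq3$. The \emph{modified row} $T_t$ agrees with $S_t$ in the $Q$-columns, and its entries in columns $P_{2t-1},P_{2t},\ldots,P_{2t+a-2}$ are
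\begin{equation}\label{e:T}
t+1,\ t+2,\ \ldots,\ -1,\quad \ell-1,\ 1,\ \ell,\ 0,\quad 2,\ 3,\ \ldots,\ \ell-2.
\end{equation}
The last group of entries is empty when $\ell=3$. Let $\L_n$ be the matrix whose rows are $T_t$ for $3-a\leq t\leq-2$ and $S_t$ for $1\leq t\leq a-2$. In both cases we call $t$ the \emph{index} of the row.
\end{defin}

The matrix $\L_n$ has $(a-4)+(a-2)=n-5$ rows. The positions of the symbols $t+1,\ldots,\ell$ in $T_t$ are
\begin{equation}\label{e:table}
\begin{array}{c|cccccc}
\text{symbol}&j\leq-1&\ell-1&1&\ell&0&2\leq j\leq\ell-2\\\hline
\text{column}&P_{j+t-2}&P_{t-2}&P_{t-1}&P_t&P_{t+1}&P_{j+t}.
\end{array}
\end{equation}
Thus $T_t$ places the symbols $t+1,\ldots,-1$ as $S_{t+n}$ does, and places $2,\ldots,\ell-2$ as $S_t$ does. For example, $\L_{11}$ is
\[
\begin{array}{c|cccccc|ccccc}
&P_0&P_1&P_2&P_3&P_4&P_5&Q_7&Q_8&Q_9&Q_{10}&Q_{11}\\\hline
T_{-3}&10&2&1&3&0&9&4&5&6&7&8\\
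T_{-2}&2&10&3&1&4&0&5&6&7&8&9\\
S_1&5&6&7&2&3&4&8&9&10&0&1\\
S_2&4&5&6&7&8&3&9&10&0&1&2\\
S_3&9&4&5&6&7&8&10&0&1&2&3\\
S_4&8&9&10&5&6&7&0&1&2&3&4
\end{array}
\]

\begin{lem}\label{l:latin}
The matrix $\L_n$ is a Latin rectangle.
\end{lem}
\begin{proof}
The sequence \eqref{e:T} is a rearrangement of \eqref{e:S}, so each row contains every symbol once. The row of index $t$ has the symbol $t+g$ in column $Q_g$. The indices are distinct modulo $n$, so no $Q$-column repeats a symbol.

Now fix a symbol, and represent it by an integer $j$ with $2-a\leq j\leq a$. It lies in a $P$-column of the row of index $t$ exactly when $t\equiv j-g\bmod n$ for some $g\in\{1,\ldots,a\}$. We must show that different rows of $\L_n$ put it in different $P$-columns.

Suppose first that $j\leq-1$. The row in question is either $T_{j-g}$ or $S_{j-g+n}$. In both cases $j$ lies in column $P_{2j-g-2}$, and these columns are distinct for different $g$.

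Suppose next that $j\in\{0,1\}$. The standard rows of $\L_n$ have only symbols from $\{2,\ldots,n-1\}$ in their $P$-columns. The modified rows have indices which are distinct modulo $a$, so the claim follows from \eqref{e:table}.

Finally suppose that $j\geq2$. Then $t=j-g$, and these values of $t$ are distinct modulo $a$. The symbol $j$ lies in column $P_{j+t}$, with two possible exceptions. In $T_{j-a}$ it lies in $P_j$, and in $T_{j-a+1}$ it lies in $P_{j-1}$. No row of $\L_n$ has index congruent to $0$ or $-1$ modulo $a$, so neither exception causes a repetition.
\end{proof}

\section{Row cycles of the rectangle}\label{s:cycles}

Any two standard rows of $\L_n$ form a perfect pair, by Corollary~\ref{c:standard}. In this section we deal with the other two kinds of pair, and then prove the results stated in \S\ref{s:intro}.

\subsection{A standard row and a modified row}

We compare the modified row $T_t$ with whichever of $S_t$ and $S_{t+n}$ is close to the given standard row.

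\begin{lem}\label{l:mixed1}
Let $S_r$ and $T_s$ be rows of $\L_n$ with $r-s\geq a$. Then $\rho(T_s,S_r)$ is a single cycle.
\end{lem}
\begin{proof}
Write $\rho(T_s,S_r)=\tau\theta$, where $\tau=\rho(S_{s+n},S_r)$ and $\theta=\rho(T_s,S_{s+n})$. Put $\ell=s+a$ and $m=r-a+2$, so that $m\leq0$. We have $1\leq s+n-r\leq a-1$, so Corollary~\ref{c:standard} applies to $\tau$. After reduction modulo $n$ it shows that $\tau$ is a single cycle with
\[
\tau_B=(\ell,\ell-1,\ldots,m),\qquad\text{where }B=\{m,m+1,\ldots,\ell\}.
\]
Comparing \eqref{e:T} with \eqref{e:Sn}, we see that $\theta$ acts by
\[
\ell-1\mapsto0,\qquad 1\mapsto1,\qquad \ell\mapsto2,\qquad 0\mapsto3,\qquad j\mapsto j+2\quad(2\leq j\leq\ell-2),
\]
and fixes all other symbols. In particular it fixes every symbol outside $B$. Composing the two permutations gives
\[
\tau_B\theta=(\ell,\ 1,\ 0,\ 2,3,\ldots,\ell-1,\ -1,-2,\ldots,m),
\]
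where the final run is empty if $m=0$. This is a single cycle on $B$, so Lemma~\ref{l:return} completes the proof.
\end{proof}

\begin{lem}\label{l:mixed2}
Let $T_r$ and $S_s$ be rows of $\L_n$ with $s-r\leq a-1$. Then $\rho(S_s,T_r)$ is a single cycle.
\end{lem}
\begin{proof}
Write $\rho(S_s,T_r)=\theta\tau$, where $\tau=\rho(S_s,S_r)$ and $\theta=\rho(S_r,T_r)$. Put $\ell=r+a$, so that $1\leq s\leq\ell-1$. Let
\[
U=\{r+1,r+2,\ldots,1\}\cup\{\ell-1,\ell\}.
\]
By \eqref{e:S} and \eqref{e:T}, the permutation $\theta$ fixes every symbol outside $U$, and maps the sequence
\[
\ell-1,\ \ell,\ r+1,\ \ldots,\ 1\qquad\text{term by term onto}\qquad r+1,\ \ldots,\ -1,\ \ell-1,\ 1,\ \ell,\ 0.
\]

By Corollary~\ref{c:standard}, $\tau$ is a single cycle which meets the symbols $s,s-1,\ldots,r+1$ in that cyclic order. Apply \eqref{e:tau} with $w_k=r+k$ and $\delta=s-r$. It shows that $\tau(\ell)=s$, and that $\tau(\ell-1)=s-1$ unless $\ell-1=s$. So $\tau$ meets the symbols
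\[
\ell,\ s,\ \ell-1,\ s-1,\ s-2,\ \ldots,\ r+1
\]
in this cyclic order, where the second and third terms are merged if $s=\ell-1$.

If $s\geq2$ then $\tau_U=(\ell,\ell-1,1,0,-1,\ldots,r+1)$, and hence
\[
\theta\tau_U=(\ell,\ r+1,r+2,\ldots,-1,\ \ell-1,\ 0,\ 1).
\]
If $s=1$ then $\tau_U=(\ell,1,\ell-1,0,-1,\ldots,r+1)$, and hence
\[
\theta\tau_U=(1,\ r+1,r+2,\ldots,-1,\ \ell-1,\ \ell,\ 0).
\]
In either case we have a single cycle on $U$, and the result follows from Lemma~\ref{l:return}.
\end{proof}

\subsection{Two modified rows}

Adding two symbols and two columns turns the modified rows into rows of the kind studied in \S\ref{s:blocks}, this time with $b=a+1$. To recover the modified rows we delete each new column and use its entry in place of a new symbol. The same operation was used by Astromujoff and Matamala~\cite{AM2} to join two Latin rectangles together. Here it is performed twice within a single rectangle.

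\begin{lem}\label{l:modified}
Let $T_r$ and $T_s$ be rows of $\L_n$ with $r<s$, and put $\delta=s-r$. Then $\rho(T_s,T_r)$ has either one cycle or three cycles. If $\delta\geq3$, then it has three cycles if and only if $\delta$ divides one of $r-1$, $r$ and $r+1$.
\end{lem}
\begin{proof}
Let $\alpha$ and $\beta$ be new symbols. For $t\in\{r,s\}$ define
\[
W_t=(t+1,\ldots,-1,\ \alpha,\ 1,\ \beta,\ 0,\ 2,3,\ldots,t+n),
\]
which is a sequence of $2a+1$ distinct symbols. Let $\widehat T_t=R(W_t,2t-2)$ be the row given by Definition~\ref{d:row} with $b=a+1$. Rename its columns $Q_{a+1}$ and $Q_{a+2}$ as $Z_1$ and $Z_2$, and rename $Q_{g+2}$ as $Q_g$ for $a<g\leq n$. Then $\widehat T_t$ has $t+a-1$ in column $Z_1$ and $t+a$ in column $Z_2$. By \eqref{e:T}, the row $T_t$ is obtained from $\widehat T_t$ by replacing $\alpha$ with the entry of $Z_1$, replacing $\beta$ with the entry of $Z_2$, and deleting the columns $Z_1$ and $Z_2$.

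Since $s\leq-2$, we have $W_s=W_r^\delta$. So Lemma~\ref{l:laps} applies to $\rho(\widehat T_s,\widehat T_r)$ with $b-a=1$. This permutation is a single cycle, which runs through laps $1,2,\ldots,\delta$ in that order. Let $H$ be the corresponding Hamiltonian cycle on the symbols and columns. Orient $H$ so that the edges of $\widehat T_s$ point from symbols to columns, and the edges of $\widehat T_r$ point from columns to symbols.

The symbols $\alpha$ and $\beta$ lie in $P$-columns in both rows, so no two of the vertices $Z_1,Z_2,\alpha,\beta$ are adjacent in $H$. Deleting them leaves four paths. The union of the $1$-factors of $T_r$ and $T_s$ consists of these paths and four new edges. One new edge of $T_r$ joins the predecessor of $\alpha$ to the successor of $Z_1$, and one new edge of $T_s$ joins the predecessor of $Z_1$ to the successor of $\alpha$. The other two new edges do the same for $\beta$ and $Z_2$. In other words, to trace the new cycles we follow $H$, and whenever we reach one member of a pair $\{Z_1,\alpha\}$ or $\{Z_2,\beta\}$ we continue from the other member. This joins the four paths into one cycle if the two pairs alternate around $H$, and into three cycles if they do not. The first claim follows.

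Now assume that $\delta\geq3$, and write $W_r=(w_1,\ldots,w_{2a+1})$. For $i\in\{1,2\}$ the column $Z_i$ contains $w_{a+i}$ in $\widehat T_r$, so it comes immediately before lap $i$ on $H$. We have $\alpha=w_{-r}$ and $\beta=w_{2-r}$, where $\delta<-r$ and $2-r\leq a$. Let $e\in\{1,\ldots,\delta\}$ satisfy $e\equiv-r\bmod\delta$. By Lemma~\ref{l:laps}(i), the symbol $\alpha$ lies in lap $e$ and the symbol $\beta$ lies in lap $e+2$, read modulo $\delta$. The cyclic order of the four vertices on $H$ is therefore
\[
\begin{array}{ll}
Z_1,\ \alpha,\ Z_2,\ \beta&\text{if }e=1,\\
Z_1,\ Z_2,\ \alpha,\ \beta&\text{if }2\leq e\leq\delta-2,\\
Z_1,\ \beta,\ Z_2,\ \alpha&\text{if }e=\delta-1,\\
Z_1,\ Z_2,\ \beta,\ \alpha&\text{if }e=\delta.
\end{array}
\]
The two pairs alternate only in the second case, which proves the second claim.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:rect}]
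We show that $\L_n$ has the required properties. It is an $(n-5)\times n$ Latin rectangle by Lemma~\ref{l:latin}. Every pair which includes a standard row is perfect, by Corollary~\ref{c:standard}, Lemma~\ref{l:mixed1} and Lemma~\ref{l:mixed2}. Together with Lemma~\ref{l:modified}, this proves (i).

Suppose that $T_r$ and $T_s$ form an imperfect pair, with $r<s$. Then $s-r$ divides one of $r-1$, $r$ and $r+1$. This is trivial when $s-r\leq2$, and otherwise it follows from Lemma~\ref{l:modified}. As $r\equiv s\bmod(s-r)$, it also divides one of $s-1$, $s$ and $s+1$. For each modified row $T_t$, the three integers $|t|-1$, $|t|$ and $|t|+1$ lie in $\{1,\ldots,a-2\}$. Hence $T_t$ forms an imperfect pair with at most
\[
d(|t|-1)+d(|t|)+d(|t|+1)\leq3D(n)
\]
rows of larger index, and the same bound holds for rows of smaller index. This proves (ii). Counting each imperfect pair at its smaller index, the total number is at most
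\[
3\sum_{m\leq n/2}d(m)\leq3\sum_{k\leq n/2}\frac{n}{2k}\leq\frac{3n}2\Big(1+\log\frac n2\Big)\leq\frac32n\log n+n,
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:each}]
If $n\leq7$ then $\binom n2\leq6n$ and any $1$-factorisation will do. Otherwise use Theorem~\ref{t:hall} to extend $\L_n$ to a Latin square, and take the corresponding $1$-factorisation of $K_{n,n}$. Fewer than $5n$ pairs involve one of the five added rows, so Theorem~\ref{t:main} follows from Theorem~\ref{t:rect}(iii). By Theorem~\ref{t:rect}(ii), each row of $\L_n$ belongs to at most $6D(n)+5=n^{o(1)}$ imperfect pairs of the square. This gives Corollary~\ref{c:each}.
\end{proof}

\section{Conclusion}\label{s:conc}

We have shown that $\mu(n)=O(n\log n)$ for all odd $n$. This falls short of the conjecture that $\mu(n)=0$, and our construction gives no new order for which a perfect $1$-factorisation exists. Indeed, Lemma~\ref{l:modified} shows that for $3\leq\delta\leq a-5$ there are $3(a-\delta)/\delta+O(1)$ imperfect pairs of rows of $\L_n$ whose indices differ by $\delta$. So $\L_n$ has $\frac32n\log n+O(n)$ imperfect pairs, and a better bound would need a different rectangle.

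The imperfect pairs all have the same cause: in the proof of Lemma~\ref{l:modified}, the symbols $\alpha$ and $\beta$ occasionally fall in the laps next to $Z_1$ and $Z_2$. It would be interesting to find a way of closing up the sequence of standard rows which avoids such coincidences. A natural intermediate goal is to find $n-O(1)$ $1$-factors of $K_{n,n}$, any two of which form a perfect pair. For that question our method does not improve on the $n-O(n^{0.525})$ $1$-factors provided by~\cite{CS}.

Finally, the standard way to pass from a Latin square of order $n$ to a $1$-factorisation of $K_{n+1}$ requires the square to be idempotent and involutory (see~\cite[\S2]{Allsop}). Our construction does not provide this symmetry. We ask whether the analogue of Theorem~\ref{t:main} holds for complete graphs.

\end{document}
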